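\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage{hyperref}

\title[Counterexamples to KV vanishing on log del Pezzo surfaces]
{Classification of the counterexamples to Kawamata--Viehweg vanishing on log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
We classify the counterexamples to the Kawamata--Viehweg vanishing theorem on surfaces of del Pezzo type over an algebraically closed field. On the minimal resolution, each of them contracts onto a counterexample from a short list of surfaces of Picard rank one. The list has seven entries in characteristic three and two in characteristic five. It follows that in odd characteristic the non-vanishing group is always one-dimensional. We also construct klt threefold singularities in characteristics three and five whose second local cohomology has arbitrarily large length.
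\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characteristics in which Kawamata--Viehweg vanishing can fail on a surface of del Pezzo type are known. Cascini and Tanaka \cite{CT} found counterexamples in characteristic two on the surfaces of Keel and M$^{\text{c}}$Kernan \cite{KM}. Bernasconi \cite[Theorem 1.1]{Ber} constructed a klt del Pezzo surface $T$ of Picard rank one in characteristic three, with an ample Weil divisor $A$ such that $H^1(T,\MO_T(-A))\neq 0$. Arvidsson, Bernasconi and Lacini \cite{ABL} gave an example in characteristic five. Using Lacini's classification \cite{Lac}, they also proved the vanishing for $p>5$, which makes \cite{CTW} effective.

Less is known about which surfaces and divisors violate the vanishing, and by how much. Kawakami and Nagaoka \cite{KN} treated ample Weil divisors on Du Val del Pezzo surfaces. In characteristic five and Picard rank one, Nagaoka \cite{Nag1} listed the surfaces that are not log liftable, and proved the vanishing for ample Weil divisors when the singularity type occurs in characteristic zero. To our knowledge there is no such result for general klt del Pezzo surfaces in characteristic three, and no bound on $h^1$ in characteristics three and five.

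In this article we describe all the counterexamples, with no restriction on the Picard rank, the boundary or the characteristic. In Section \ref{s-basic} we construct a list of klt del Pezzo surfaces of Picard rank one, which we call \emph{basic}. A \emph{basic pair} $(X_0,L_0)$ is a basic surface with an ample Weil divisor such that $\chi(X_0,\MO_{X_0}(-L_0))<0$.

\begin{thm}[See Section \ref{ss-proof}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a surface of del Pezzo type over $k$, with minimal resolution $\mu\colon Y\to X$. Let $(X,\Delta)$ be a klt pair and let $D$ be a Weil divisor such that $A:=D-(K_X+\Delta)$ is nef and big. The following are equivalent:
\begin{enumerate}
\item $H^1(X,\MO_X(D))\neq 0$;
\item there is a birational morphism $g\colon Y\to X_0$ such that $X_0$ and $L_0:=\lceil g_*\mu^*A\rceil$ form a basic pair.
\end{enumerate}
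When they hold, $g$ can be chosen with $h^1(X,\MO_X(D))=-\chi(X_0,\MO_{X_0}(-L_0))$.

If $p$ is odd, every basic pair appears in Table \ref{table} and has $\chi(X_0,\MO_{X_0}(-L_0))=-1$. Every row of the table occurs.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{cclcc}
\toprule
$p$ & type & singularities of $X_0$ & $L_0$ & $\rho$\\
\midrule
3 & $\mathrm C_3$ & $3A_2+[2]+2[3]$ & $C+\tau$ & 10\\
3 & $\mathrm C_3$ & $A_2+A_5+[2]+[3]+[4]$ & $C+\tau$ & 11\\
3 & $\mathrm C_3$ & $A_8+[2]+[3]+[5]$ & $C+\tau$ & 12\\
3 & $\mathrm C_3$ & $A_2+E_6+[2]+[3]+[5]$ & $C+\tau$ & 12\\
3 & $\mathrm C_3$ & $4A_2+[2]+[3]+[5]$ & $C+\tau$ & 12\\
3 & $\mathrm H_1$ & $3A_2+2[3]+[2,3]$ & $C+\tau$ & 11\\
3 & $\mathrm T$ & $3A_2+4[3]$ & $\equiv -K_{X_0}$ & 11\\
\midrule
5 & $\mathrm C_3$ & $2A_4+[2]+[3]+[5]$ & $C+\tau$ & 12\\
5 & $\mathrm N$ & $A_4+[2]+[3]+2[2,3]$ & $\equiv -\frac12K_{X_0}$ & 11\\
\bottomrule
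\end{tabular}
\medskip
\caption{Basic pairs in odd characteristic. Here $\rho$ is the Picard rank of the minimal resolution. The curve $C$ and the torsion classes $\tau\neq0$ are described in Section \ref{s-basic}. Type $\mathrm T$ is the surface of \cite{Ber}.}\label{table}
\end{table}

\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, suppose that $p\geq 3$. Then
\[h^1(X,\MO_X(D))\leq 1.\]
Moreover, $H^1(X,\MO_X(D))=0$ if $p=3$ and $\rho(Y)\leq 9$, if $p=5$ and $\rho(Y)\leq 10$, or if $p\geq 7$. All these bounds are sharp.
\end{cor}

In characteristic two $h^1$ is unbounded on the Keel--M$^{\text{c}}$Kernan surfaces (see \cite[Section 4]{CT}). In that characteristic we list the basic surfaces, but we do not tabulate the solutions $L_0$ of the Riemann--Roch inequality on them. The case $p\geq 7$ is the theorem of \cite{ABL}. Our proof of it does not use the classification in \cite{Lac}.

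Although each cohomology group is small, vanishing can fail for as many multiples of one divisor as we like. This strengthens \cite[Theorems 1.1 and 1.2]{Ber}.

\begin{thm}[See Section \ref{s-threefold}]\label{multiples}
Let $k$ be algebraically closed of characteristic $p\in\{3,5\}$ and let $n\geq 1$.
\begin{enumerate}
\item There are a klt del Pezzo surface $X$ with $\rho(X)=1$ and an ample Weil divisor $A$ such that $H^1(X,\MO_X(-jA))\neq0$ for all $1\leq j\leq n$ prime to $p$. If $p=3$, we can take $X$ with only three singular points.
\item There is a $\Q$-factorial klt threefold singularity $v\in Z$ such that $H^2_v(Z,\MO_Z)$ has length at least $n$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} has two parts. In Section \ref{s-reduction} we represent the cohomology classes by exact $1$-forms and contract curves tangent to these forms. This leads to a surface of rank one on whose resolution every transversal smooth rational curve meets the exceptional divisor at least three times. In Section \ref{s-class} we show that such a surface is basic. There we study a curve of minimal degree and its adjoint systems, a method due to Miyanishi--Tsunoda and Zhang \cite{Zha}.

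\begin{remark}
The surfaces in Table \ref{table} have appeared before. Those of type $\mathrm C_3$ are among the surfaces having a descendant with elliptic boundary in \cite{PP}, and the one in characteristic five is the example of \cite{Lac,ABL}. Types $\mathrm N$ and $\mathrm H_1$ were found by Nagaoka (\cite[Section 4]{Nag1}, \cite[Section 3.2]{Nag2}). What we prove is that they all violate vanishing and that they account for every violation.
\end{remark}

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}
\begin{enumerate}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. Surfaces are normal and projective. We write $H^i(X,D)$ for $H^i(X,\MO_X(D))$, and similarly for $h^i$ and $\chi$.
\item A surface $X$ is of \emph{del Pezzo type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. Then $X$ is rational, its singularities are rational and $\Q$-factorial, and $-K_X$ is big. Its cone of curves is spanned by finitely many curves, and nef $\Q$-divisors are semiample. The minimal resolution of $X$ and its images under birational morphisms are again of del Pezzo type. See \cite{Tan}, \cite[Section 2]{BT} and \cite[Section 2.2]{ABL}.
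\item The \emph{weight} of a smooth rational curve $V$ is $-V^2$. The symbol $[a_1,\dots,a_n]$ denotes a chain with these weights, or the singularity it contracts to. An entry $2^r$ stands for $r$ entries equal to $2$.
\item A reduced divisor $R$ on a smooth surface with $H^1(\MO_R)=0$ is snc, has smooth rational components, and its dual graph has no cycles. We call it a \emph{forest}. The exceptional locus of any resolution of rational singularities is a forest.
\item On a smooth rational surface, a nef divisor $F$ with $F^2=0$ and $K\cdot F=-2$ is a fibre of a $\PP^1$-fibration. A fibre made of $(-1)$- and $(-2)$-curves is either a reduced chain $[1,2^r,1]$, or has a single $(-1)$-curve, of multiplicity two.
\end{enumerate}

\subsection{Resolutions and Riemann--Roch}

\begin{lem}\label{l-bir}
Let $(X,\Delta)$ be a klt surface pair and $f\colon Y\to X$ a resolution. Let $D$ be a Weil divisor and put $A=D-(K_X+\Delta)$. Then
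\[H^i(X,D)\simeq H^i(Y,K_Y+\lceil f^*A\rceil)\quad\text{for all } i.\]
For a Weil divisor $L$, the pull-back $H^1(X,-L)\to H^1(Y,-\lceil f^*L\rceil)$ is an isomorphism.
\end{lem}
\begin{proof}
The divisor $K_Y+\lceil f^*A\rceil$ pushes forward to $D$, and it is at least $\lfloor f^*D\rfloor$ because the pair is klt. So the direct image of its sheaf is $\MO_X(D)$. The higher direct image vanishes by \cite[Theorem 10.4]{Kol}. The last map is injective by the Leray spectral sequence. Its source and target have the same dimension by the first assertion and Serre duality.
\end{proof}

Let $X$ be of del Pezzo type with minimal resolution $\mu\colon Y\to X$. A \emph{lift} of a Weil divisor $D$ is a divisor $D_Y$ with $\mu_*D_Y\sim D$. The Leray spectral sequence gives
\begin{equation}\label{e-lift}
\chi(X,D)\geq\chi(Y,D_Y),
\end{equation}
and Lemma \ref{l-bir} provides a lift for which equality holds. Riemann--Roch for that lift reads
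\begin{equation}\label{e-RR}
\chi(X,D)=1+\tfrac12D\cdot(D-K_X)-\sum_P\delta_P(D),
\end{equation}
where $\delta_P(D)$ depends only on the local class of $D$ at the singular point $P$. We need the following standard values, in which $v_i$ is the intersection number of any lift with the $i$-th curve of the chain.
\begin{itemize}
\item For $A_{n-1}$, $\delta_P=j(n-j)/2n$, where $0\leq j<n$ and $j\equiv\sum iv_i \pmod n$.
\item For $[3]$, $\delta_P=\frac13$ if $v_1\equiv-1\pmod 3$, and $\delta_P=0$ otherwise.
\item For $[2,3]$, $\delta_P=0,\frac15,0,\frac25,\frac25$ when $v_1+2v_2\equiv0,1,2,3,4\pmod 5$.
\end{itemize}

\subsection{An injectivity lemma}
The next argument is a variant of the chain-connectedness of round-ups of nef and big divisors (cf. \cite[Section 3]{Eno}).

\begin{lem}\label{l-inj}
Let $A$ be a nef $\Q$-divisor on a smooth surface $Y$ and put $M=\lceil A\rceil$. If $G$ is an effective divisor and $M-G$ is big, then $H^1(Y,-M)\to H^1(Y,G-M)$ is injective.
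\end{lem}
\begin{proof}
Let $G\neq0$. We claim that $(M-G)\cdot V>0$ for some component $V$ of $G$. If not, the positive part of the Zariski decomposition of $M-G$ is orthogonal to all components of $G$, so their intersection matrix is negative definite. Let $\Delta_G$ be the part of $M-A$ supported on $G$. For each component $V$ we have
\[(G-\Delta_G)\cdot V\geq (M-\Delta_G)\cdot V\geq A\cdot V\geq0.\]
But $G-\Delta_G$ is effective and non-zero, so it has negative square. This contradiction proves the claim.

For such a $V$ we have $H^0(V,\MO_V(G-M))=0$, so $H^1(Y,G-V-M)$ injects into $H^1(Y,G-M)$. We conclude by induction on $G$.
\end{proof}

\begin{proposition}\label{p-num}
In the setting of Theorem \ref{main}, $h^1(X,D)=\max\{0,-\chi(X,D)\}$. In particular $h^1(X,-L)=\max\{0,-\chi(X,-L)\}$ for every ample Weil divisor $L$.
\end{proposition}
\begin{proof}
Put $M=\lceil\mu^*A\rceil$. By Lemma \ref{l-bir} and duality, $h^2(X,D)=0$ and $h^1(X,D)=h^1(Y,-M)$. Suppose that $h^0(X,D)\neq0$ and take $G\in|K_Y+M|$. Then $M-G\sim-K_Y$ is big, so $H^1(Y,-M)$ injects into $H^1(Y,K_Y)=0$. Thus one of $h^0(X,D)$ and $h^1(X,D)$ is zero.
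\end{proof}

\section{The basic surfaces}\label{s-basic}

\subsection{Construction}
A \emph{cuspidal pair} $(W,\Theta)$ of degree $d$ consists of a Du Val del Pezzo surface $W$ with $\rho(W)=1$ and $K_W^2=d\leq3$, and an integral curve $\Theta\in|-K_W|$ which has a cusp and lies in the smooth locus of $W$. Let $\Lambda\subset K^\perp$ be the lattice spanned by the $(-2)$-curves on the minimal resolution $\widetilde W$. Then $\Cl(W)_{\rm tors}=K^\perp/\Lambda$, so
\begin{equation}\label{e-det}
|\det\Lambda|=d\cdot|\Cl(W)_{\rm tors}|^2.
\end{equation}

\begin{lem}\label{l-tors}
For a cuspidal pair, $\Cl(W)_{\rm tors}$ is a $p$-group.
\end{lem}
\begin{proof}
A class of prime order $\ell\neq p$ defines a connected normal cyclic cover, \'etale over the smooth locus. It splits over the simply connected curve $\Theta$. This is impossible, because the preimage of $\Theta$ is ample and hence connected.
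\end{proof}

Let $p$ be odd and $\Cl(W)_{\rm tors}\neq0$. Then $\Lambda$ is a proper root sublattice of odd index in $E_6$, $E_7$ or $E_8$. The Borel--de Siebenthal list leaves six possibilities. The Jacobian criterion shows that the equations below realise all of them.
\[
\begin{array}{cclll}
p&d&\Lambda&W&\Theta\\ \hline
3&3&3A_2& xyz=w^3& x+y+z=0\\
3&2&A_2+A_5& y^2+uvy=ux^3& u=v\\
3&1&A_8& y^2+xyv+u^3y=x^3& v=0\\
3&1&A_2+E_6& y^2=x^3+u^4v(u+v)& v=0\\
3&1&4A_2& y^2=x^3+uv(u^4+v^4)& v=0\\
5&1&2A_4& y^2=x^3-xv^4+u^5v& v=0
\end{array}
\]
Here $(u,v,x,y)$ have weights $(1,1,1,2)$ if $d=2$ and $(1,1,2,3)$ if $d=1$.

\begin{definition}
A klt del Pezzo surface $X$ of Picard rank one, with minimal resolution $Y$, is \emph{basic} if it is Du Val or of one of the following types.

\smallskip
\noindent\textbf{Type $\mathrm C_n$} ($n=1,2,3$). Take a cuspidal pair of degree $d\leq n$. Let $Y\to\widetilde W$ consist of the first $n$ of the three blow-ups that make the total transform of $\Theta$ snc. Contract the strict transform of $\Theta$ and all curves exceptional over $W$ except the last one, $C$. For $n=3$ the curve $C$ meets three contracted curves $E_1,E_2,E_3$ of weights $2,3,6-d$, where $E_3$ is the strict transform of $\Theta$, and
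\[-K_Y\sim 2C+E_1+E_2+E_3.\]

\noindent\textbf{Type $\mathrm H_r$} ($r\geq1$). Start from the resolution of a surface of type $\mathrm C_3$ with $d=3$. The surface $Y$ is its blow-up at a point outside $C+E_1+E_2+E_3$, with exceptional curve $C'$. We require a chain $\Gamma$ such that $E_1+\Gamma$ is a chain $[2^r,3]$ beginning with $E_1$, and
\[-K_Y\sim\Gamma+C'-C.\]
The morphism $Y\to X$ contracts $E_1+\Gamma$, $E_2$, $E_3$, and some $(-2)$-curves disjoint from these.

\smallskip
\noindent\textbf{Type $\mathrm T$} ($p=3$). This is the surface of \cite[Section 3.1]{Ber}. Take the graph of Frobenius in $\PP^1\times\PP^1$ and three of the fibres tangent to it. Separate each of these fibres from the graph by three blow-ups. Then contract the graph and the fibre components of weight at least two.

\smallskip
\noindent\textbf{Type $\mathrm N$} ($p=5$). See the construction below.

\smallskip
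\noindent\textbf{Type $\mathrm{KM}$} ($p=2$). These are the surfaces of \cite[Section 9]{KM}. The surface $Y$ has a $\PP^1$-fibration whose reducible fibres are chains $[2,1,2]$, and a purely inseparable $2$-section meeting their $(-1)$-curves. Contract the $2$-section and the vertical $(-2)$-curves.
\end{definition}

To construct type $\mathrm N$, let $\Sigma$ be the smooth toric surface with rays
\[(0,1),\ (1,1),\ (2,1),\ (1,0),\ (0,-1),\ (-1,-3),\ (-1,-2),\ \dots,\ (-1,2).\]
The boundary curves have weights $3,2,1,2,3,1,2,2,2,2,1$. Call the first six $E_2,V_2,C',V_3,E_3,G_3$ and the last one $G_2$. Let $Q$ be the closure of the curve
\begin{equation}\label{e-Q}
s\mapsto(t,u)=\bigl(s^2/(s-1),\ s(s-1)^2\bigr).
\end{equation}
It meets the boundary transversally, once on each of $C',G_2,G_3$. On $Q$ we have $s^2-ts+t=0$ and $u=(t^2-3t+1)s-t(t-2)$. Hence, in any characteristic, $Q$ has arithmetic genus two and has one singular point over each root of $t^2-3t+1$. By adjunction $Q^2=5$.

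The two roots coincide exactly when $p=5$. In that case resolve the double point of $Q$ by two blow-ups. The fibre of $t$ through it becomes a chain $[1,2,1]$. We call its middle curve $E_1$, and we call $C$ the strict transform of the old fibre. Now $Q^2=-3$. Contracting $Q$, $E_1$ and the boundary curves of weight at least two gives the surface $X$ of type $\mathrm N$. It has rank one, $-K_X\cdot C=\frac15$ and $K_X^2=\frac2{15}$.

\subsection{Failure of vanishing on the basic surfaces}

\begin{proposition}\label{p-table}
Let $p$ be odd. Every basic pair $(X,L)$ appears in Table \ref{table} and has $\chi(X,-L)=-1$, and every row of the table occurs. In the rows of type $\mathrm C_3$ and $\mathrm H_1$, the possible $L$ are exactly the classes $C+\tau$ with $0\neq\tau\in\Cl(W)_{\rm tors}$.
\end{proposition}
\begin{proof}
Put $D=K_X+L$, so that $\chi(X,D)=\chi(X,-L)$.

\emph{Du Val surfaces.} In odd characteristic, $H^1(W,-L)=0$ for every ample Weil divisor on a Du Val del Pezzo surface $W$ by \cite[Theorem 1.7]{KN}. If $\rho(W)=1$, duality then gives $H^1(W,G)=0$, and so $\chi(W,G)\geq0$, for every Weil divisor $G$.

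\emph{Type $\mathrm C_n$.} Let $e_1,\dots,e_n$ be the total transforms of the exceptional curves of $Y\to\widetilde W$. Given $G\in\Cl(W)$, pull back to $Y$ a lift for which \eqref{e-lift} is an equality. Adding a sum of distinct $e_i$ does not change its Euler characteristic. Each coefficient $-1$ or $2$ lowers it by one.

On $X$ we have $e_1\sim C$ and $-K_W\sim2C$ if $n=1$, and $e_1\sim e_2\sim C$ and $-K_W\sim3C$ if $n=2$. In both cases every class is some $G$ plus a sum of distinct $e_i$, so $\chi\geq0$ by \eqref{e-lift}.

If $n=3$, then $e_1\sim2C$, $e_2\sim e_3\sim C$ and $-K_W\sim6C$. Write $D\sim G+jC$ with $-1\leq j\leq4$. As before, $\chi(X,D)\geq0$ if $j\geq0$. If $j=-1$, the two expressions $G-e_3$ and $G+K_W+e_1+e_2+2e_3$ for $D$ give
\[\chi(X,D)\geq\max\{\chi(W,G),\ \chi(W,G+K_W)\}-1.\]
So $\chi(X,D)<0$ forces $\chi(X,D)=-1$ and $\chi(W,G)=\chi(W,G+K_W)=0$. The difference of the last two numbers is $G\cdot\Theta$. Hence $G$ is a torsion class $\tau$, and $\tau\neq0$ because $\chi(W,\tau)=0$. As $K_X\sim-2C$, we get $L\sim C+\tau$.

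Conversely, let $\tau\neq0$ be torsion. It is Cartier of degree zero along $C\simeq\PP^1$, and $H^0(X,-\tau)=0$. So $H^0(C,\MO_C(-\tau))=k$ injects into $H^1(X,-C-\tau)$, and $\chi(X,-C-\tau)<0$ by Proposition \ref{p-num}.

\emph{Type $\mathrm H_r$.} By Lemma \ref{l-tors} the cubic $W$ has singularities $E_6$ or $3A_2$. Let $V$ be the first curve of $\Gamma$. Its image in $W$ is a plane section containing the cuspidal tangent line of $\Theta$. If $r\geq2$, the other curves of $\Gamma$ come from an $A_{r-1}$ point of $W$. So either $r=1$, or $r=3$, $p=3$ and $W=\{xyz=w^3\}$.

In the second case we may scale the coordinates so that $\Theta=\{x+y+z=0\}$, since the sections $x+y+z=aw$ with $a\neq0$ are smooth. The cuspidal tangent line is $x=y=z$. The image of $V$ passes through a singular point of $W$, so up to symmetry it is $\{x=y,\ x^2z=w^3\}$, which is unibranch. But $V$ meets $C'$ and the second curve of $\Gamma$, which are disjoint and lie over the same point of $W$. This is a contradiction, so $r=1$.

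Now $V\sim-K_{\widetilde W}-e_1-e_2-2C'$, so $2C'\sim3C$ on $X$. Write $D\sim G+jC+\epsilon C'$ with $-1\leq j\leq 4$ and $\epsilon\in\{0,1\}$. Adding $C'$ to the lifts used above does not change $\chi$. So $\chi(X,D)<0$ again forces $\chi(X,D)=-1$ and $D\sim\tau-C+\epsilon C'$ with $\tau\neq0$ torsion. In particular $W$ is the $3A_2$ cubic and $p=3$. Since $K_X\sim C'-2C$, the divisor $L$ is ample only if $\epsilon=1$, that is, $L\sim C+\tau$. The converse is proved as for type $\mathrm C_3$.

Such surfaces exist. Take $\alpha+\beta+\gamma=0$ with $\alpha,\beta,\gamma$ non-zero and not all equal. The section $\alpha x+\beta y+\gamma z=0$ of $W$ is smooth at the cusp of $\Theta$ and tangent there to the line $x=y=z$. It has a double point at $(x:y:z)=(\alpha^{-1}:\beta^{-1}:\gamma^{-1})$, which is not on $\Theta$. Blow up this point.

\emph{Type $\mathrm T$.} Let $C$ be one of the three vertical $(-1)$-curves. On $X$ we have $C\equiv-K_X$ and $C^2=\frac13$. As $3D$ is Cartier, $D\equiv jC$ for an integer $j\geq0$. By \eqref{e-RR},
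\[\chi(X,D)=1+\tfrac16j(j+1)-\tfrac13\beta,\]
where $\beta\leq7$ is the number of points with $\delta_P(D)\neq0$. This is a negative integer only if $(j,\beta)$ is $(0,6)$ or $(1,7)$. The curve $C$ passes through two $[3]$ points and one $A_2$ point. So $\beta=7$ gives $D\cdot C\equiv-\frac23\pm\frac13\pmod\Z$, which excludes $j=1$. Thus $L\equiv-K_X$ and $\chi(X,D)=-1$. Such an $L$ is given in \cite[Section 3.2]{Ber}.

\emph{Type $\mathrm N$.} We have $\frac12D\cdot(D-K_X)\geq-\frac18K_X^2$, with equality only for $D\equiv\frac12K_X$. So \eqref{e-RR} gives
\[\chi(X,D)\geq1-\tfrac1{60}-\bigl(\tfrac14+\tfrac13+\tfrac25+\tfrac25+\tfrac35\bigr)=-1,\]
and equality implies $L\equiv-\frac12K_X$. Equality holds for $D=C-C'+G_3-G_2$. Indeed $C',G_2,G_3$ have anticanonical degree $\frac4{15}$, so $D\equiv\frac12K_X$. The intersection numbers of this lift are $1$ on $E_1$, $-1$ on $Q$, $(-1,0)$ on $(V_2,E_2)$, $(-1,2)$ on $(V_3,E_3)$, and $(-1,0,0,1)$ on the $A_4$ chain. So every $\delta_P(D)$ is maximal.
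\end{proof}

\section{Reduction to Picard rank one}\label{s-reduction}

\subsection{Cohomology classes as exact forms}
We use the classical relation, going back to Tango and Raynaud, between classes killed by Frobenius, exact forms and inseparable covers (see \cite{Eke}).

\begin{lem}\label{l-frob}
Let $L$ be an ample Weil divisor on a surface $X$ of del Pezzo type. Then the Frobenius map $H^1(X,-L)\to H^1(X,-pL)$ is zero.
\end{lem}
\begin{proof}
We may assume that $H^1(X,-L)\neq0$. By duality and Serre vanishing, $H^1(X,-p^eL)=0$ for $e\gg0$. So for some $L'=p^eL$ a non-zero class in $H^1(X,-L')$ is killed by Frobenius. It gives local sections $z_i$ of $\MO_X(-pL')$ which are not $p$-th powers but differ by $p$-th powers. Let $\pi\colon Z\to X$ be the normalisation of $X$ in the field obtained by adjoining $z_i^{1/p}$.

Away from finitely many points, $\Omega_{Z/X}$ is a line bundle $\MO_Z(G)$ and there is an exact sequence
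\[0\to\MO_Z(pG)\to\pi^*\Omega_X\to\Omega_Z\to\MO_Z(G)\to0.\]
So $K_Z\sim\pi^*K_X-(p-1)G$. The relative differentials of the $z_i^{1/p}$ glue to a non-zero section of $\MO_Z(G-\pi^*L')$, so $G\cdot\pi^*L>0$. On the same open set, $\Omega_Z\otimes\omega_Z$ is an extension of the line bundles attached to
\[K_Z+G\sim\pi^*K_X-(p-2)G\quad\text{and}\quad2K_Z-G.\]
Both have negative degree on $\pi^*L$, and so does $K_Z$. Hence $\Omega_Z\otimes\omega_Z$ and $\omega_Z$ have no sections there.

Let $Z'\to Z$ be a log resolution with exceptional divisor $E'$. By duality $H^2(T_{Z'}(-\log E'))=H^2(\MO_{Z'})=0$, so $(Z',E')$ lifts to $W_2(k)$ \cite[Theorem 2.10]{Kaw}. On a surface with such a resolution, $H^1(Z,-H)=0$ for every nef and big Weil divisor $H$ (\cite[Lemma 2.13]{Kaw}, based on \cite{Har}). The Frobenius map in the statement factors through $H^1(Z,-\pi^*L)=0$.
\end{proof}

Let $Y$ be a smooth surface, $I$ an snc divisor and $\alpha\neq0$ a rational $1$-form. Let $\dv_I\alpha$ be the largest divisor $N$ such that $\alpha$ is a section of $\Omega_Y(\log I)(-N)$. For $I=0$ we write $\dv_Y\alpha$, which also makes sense on a normal surface. At the generic point of a curve $V=\{x=0\}$ write
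\[\alpha=x^n\Bigl(a\,\frac{dx}x+b\,dy\Bigr),\]
with $a,b$ regular and not both zero on $V$. We call $V$ \emph{invariant} if $a|_V\neq0$. This is unchanged if $\alpha$ is multiplied by a rational function. The divisor $\dv_I\alpha-\dv_Y\alpha$ is the sum of the invariant components of $I$.

\begin{remark}\label{r-div}
If $\alpha$ is closed and $V$ is not invariant, then $p$ divides the coefficient $n$ of $V$ in $\dv_Y\alpha$. Indeed $d\alpha=0$ gives $nb+x\partial_xb=\partial_ya$, while $x$ divides $a$ and does not divide $b$.
\end{remark}

\begin{lem}[cf. \cite{Har}]\label{l-forms}
Let $A$ be a big $\Q$-divisor on $Y$ whose fractional part is supported on $I$. The kernel of the Frobenius map $H^1(Y,-\lceil A\rceil)\to H^1(Y,-\lceil pA\rceil)$ has the same dimension as
\[\mathcal B(Y,I,A):=\{\alpha\in d\,k(Y)\mid \alpha=0\text{ or }\dv_I\alpha\geq pA\}.\]
\end{lem}
\begin{proof}
The kernel of $d\colon F_*\MO_Y(-\lceil pA\rceil)\to F_*\bigl(\Omega_Y(\log I)(-\lceil pA\rceil)\bigr)$ is $\MO_Y(-\lceil A\rceil)$, and $H^0(Y,-\lceil pA\rceil)=0$. So it is enough to show that a local section $dz$ of the target, with $z\in k(Y)$, lies locally in the image.

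Choose coordinates with $I\subset\{xy=0\}$. The stalk of $\MO_Y(-\lceil pA\rceil)$ has the form $J=h^px^ay^b\MO$. Write $z=\sum_{0\leq i,j<p}h_{ij}^px^iy^j$. The module $J$ is graded for this decomposition, and it contains $x\partial_xz$ and $y\partial_yz$. So it contains all the terms with $(i,j)\neq(0,0)$, that is, $z-h_{00}^p\in J$.
\end{proof}

\subsection{Contracting invariant curves}
For a klt surface whose minimal resolution has reduced exceptional divisor $E$, consider the following condition.
\begin{itemize}
\item[$(\star)$] Every smooth rational curve $C\not\subset E$ such that $C+E$ is snc satisfies $C\cdot E\geq3$.
\end{itemize}

\begin{proposition}\label{p-contract}
Let $Y$ be a smooth surface of del Pezzo type, $\alpha$ a rational $1$-form, and $I$ an snc divisor of invariant curves such that $\dv_I\alpha$ is big. Then there is a birational morphism $g\colon Y\to X_0$ contracting $I$ with the following properties.
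\begin{enumerate}
\item $X_0$ is a klt del Pezzo surface of rank one satisfying $(\star)$.
\item On the minimal resolution $\mu_0\colon Y_0\to X_0$, with exceptional divisor $E$, we have $\dv_E\alpha\geq\mu_0^*\dv_{X_0}\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $N=\dv_I\alpha$. For a component $V$ of $I$, the residue gives a non-zero map $\MO_V(N)\to\MO_V$, so $N\cdot V\leq0$. Hence the positive part $P$ of the Zariski decomposition of $N$ is orthogonal to $I$. The semiample divisor $P$ defines a birational morphism $g\colon Y\to X_0$ contracting $I$ and $N-P$. In particular $I$ has fewer than $\rho(Y)$ components. The divisor $N_0=\dv_{X_0}\alpha$ is ample and $P=g^*N_0$. Pushing $N\geq P$ forward to $Y_0$ gives (2).

Suppose that there is an invariant smooth rational curve $C\not\subset E$ on $Y_0$ with $C+E$ snc. Then we start again with $Y_0$ and the invariant part of $C+E$. Either the Picard rank has dropped, or the surface is the same and $I$ has grown. So the process stops, and we may assume that there is no such curve.

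Let $C$ be as in $(\star)$. As $C$ is not invariant, restriction of forms gives a non-zero map $\MO_C(\dv_E\alpha)\to\Omega_C(\log E|_C)$. Therefore
\[0<\mu_0^*N_0\cdot C\leq\dv_E\alpha\cdot C\leq C\cdot E-2,\]
which proves $(\star)$.

Suppose that $\rho(X_0)>1$ and contract a $K_{X_0}$-negative extremal ray. If the contraction is a fibration, its general fibre violates $(\star)$. Otherwise it contracts a curve whose strict transform $C$ is a $(-1)$-curve, and the target has rational singularities. Then $C+E$ is a forest, and so is its image under the contraction of $C$. So $C\cdot E\leq2$, again contradicting $(\star)$.
\end{proof}

\begin{thm}\label{t-reduction}
Let $Y$ be a smooth surface of del Pezzo type, $A$ a nef and big $\Q$-divisor and $M=\lceil A\rceil$. If $H^1(Y,-M)\neq0$, then there is a birational morphism $g\colon Y\to X_0$ onto a klt del Pezzo surface of rank one satisfying $(\star)$, such that $h^1(Y,-M)\leq h^1(X_0,-g_*M)$.
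\end{thm}
\begin{proof}
The positive part of the Zariski decomposition of $M$ lies between $A$ and $M$, so we may replace $A$ by it. Then $A$ defines a birational morphism $f\colon Y\to X'$ contracting $M-A$, and $A=f^*L$ for the ample Weil divisor $L=f_*M$. The exceptional locus $E'$ of $f$ is a forest. By Lemmas \ref{l-bir}, \ref{l-frob} and \ref{l-forms}, the space $\mathcal B=\mathcal B(Y,E',A)$ has dimension $h^1(Y,-M)$.

The wedge product of two forms in $\mathcal B$ is a section of $\MO_{X'}(K_{X'}-2pL)$, so it vanishes. Thus all forms in $\mathcal B$ are proportional over $k(Y)$. Let $I$ be the invariant part of $E'$, and apply Proposition \ref{p-contract} to one non-zero form in $\mathcal B$. Property (2) then holds for all of them. The divisor $L_0=g_*M$ is big, hence ample.

Let $0\neq\alpha\in\mathcal B$, and let $V$ be a curve not contracted by $g$. Since $V\not\subset I$, its coefficient in $\dv_Y\alpha$ is at least its coefficient in $pA$. If $V\not\subset E'$, the latter equals its coefficient in $pM$. If $V\subset E'$, then $V$ is not invariant and the former is divisible by $p$, by Remark \ref{r-div}. Both cases together give $\dv_{X_0}\alpha\geq pL_0$.

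By property (2), $\mathcal B\subset\mathcal B(Y_0,E,\mu_0^*L_0)$. The larger space has dimension at most $h^1(X_0,-L_0)$ by Lemmas \ref{l-forms} and \ref{l-bir}.
\end{proof}

\section{Classification of the surfaces satisfying $(\star)$}\label{s-class}

The goal of this section is the following result.

\begin{thm}\label{t-class}
A klt del Pezzo surface $X$ of Picard rank one satisfying $(\star)$ is basic.
\end{thm}

\subsection{Curves of minimal degree}
Let $\mu\colon Y\to X$ be the minimal resolution and $E$ its reduced exceptional divisor. Write $\mu^*K_X=K_Y+B$. For a component $V$ of $E$ of weight $e$, the coefficient $b(V)$ of $V$ in $B$ is at least $1-2/e$. A \emph{neighbour} of $V$ is another component of $E$ meeting it.

Let $\lambda(V)$ be the coefficient of $V$ in the $\Q$-divisor supported on $E$ which has intersection $-1$ with $V$ and $0$ with the other components. This number increases when the connected component of $V$ is enlarged. If the other curves in that connected component are $(-2)$-curves, then $b(V)=(e-2)\lambda(V)$, and
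\begin{equation}\label{e-lambda}
\lambda(V)=\frac1e,\qquad\lambda(V)=\frac2{2e-1},\qquad\text{or}\qquad\lambda(V)\geq\frac3{3e-2},
\end{equation}
according as there are zero, one, or more of them. If $V$ has two such neighbours, then $\lambda(V)\geq1/(e-1)$.

Put $\deg G=-\mu^*K_X\cdot G$ and $\kappa=K_X^2=\deg(-K_Y)$. Let $c>0$ be the least degree of a curve not contained in $E$. We call the curves of degree $c$ \emph{minimal}.

A negative curve not in $E$ is $K_Y$-negative, so it is a $(-1)$-curve. By $(\star)$, $Y$ is neither $\PP^2$ nor a Hirzebruch surface. So its cone of curves is spanned by $(-1)$-curves and components of $E$. Checking on these generators, we find $\deg G\geq-c\,K_Y\cdot G$ for all effective $G$. In particular, a smooth rational minimal curve is a $(-1)$-curve.

We will use two facts about a $\PP^1$-fibration on $Y$. Let $F$ be a reducible fibre and $F_E$ its part supported on $E$. The multiplicities of the $(-1)$-curves of $F$ add up to $2+K_Y\cdot F_E$, so
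\begin{equation}\label{e-fibre}
\deg F\geq(2+K_Y\cdot F_E)\,c,
\end{equation}
with equality if and only if they are all minimal. Next, if $E$ has $h$ horizontal components, then $\rho(X)=1$ gives
\begin{equation}\label{e-count}
\sum_{F\text{ reducible}}\bigl(\#\{(-1)\text{-curves in }F\}-1\bigr)=h-1.
\end{equation}

\begin{lem}\label{l-adj}
Let $R\neq0$ be an effective divisor on $Y$ such that $\deg R\leq2c$ and $(K_Y+R)\cdot V=0$ for all components $V$ of $R$. Then $K_Y+R$ is linearly equivalent to zero or to a $(-1)$-curve disjoint from $R$.
\end{lem}
\begin{proof}
By Riemann--Roch there is $G\in|K_Y+R|$. We have $G\cdot V\geq0$ for every component $V$ of $E$, and $G^2=K_Y\cdot G$. Suppose that $G\neq0$. Since $-K_Y$ is big, $G$ cannot be nef. So $G\cdot C'<0$ for some curve $C'\not\subset E$, which must be a $(-1)$-curve.

As $\deg G<2c$, we have $G=C'+G_E$ with $G_E$ supported on $E$. From $G\cdot C'<0$ we get $G_E\cdot C'=0$. Then $G_E^2=G\cdot G_E\geq0$, so $G_E=0$. Finally $(K_Y+R)\cdot C'=-1$, so $C'$ is not a component of $R$ and $R\cdot C'=0$.
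\end{proof}

\subsection{Proof of Theorem \ref{t-class}}
We assume throughout that $X$ is not Du Val.

\medskip
\noindent\textbf{Step 1.} \emph{If $|K_Y+C+E|\neq\emptyset$ for some minimal curve $C$, then $X$ is of type $\mathrm C_1$ or $\mathrm C_2$.}

A member of this system has degree less than $c$, so it is supported on $E$. Thus $-K_Y\sim C+E'$ with $E'\leq E$ supported on $E$. Since $E'\cdot V\leq0$ for all components $V$ of $E$, we have $E'\geq0$. So $R=C+E'$ is a reduced anticanonical divisor, and it is connected because $H^1(Y,K_Y)=0$. The other components of $E$ are $(-2)$-curves disjoint from $R$. In particular $E'\neq0$.

By adjunction, each component of $R$ is smooth rational and has intersection two with the rest of $R$. So $C$ is a $(-1)$-curve with $C\cdot E=2$, and by $(\star)$ the divisor $C+E$ is not snc. Hence $E'$ is either one curve tangent to $C$, or two curves through a common point of $C$.

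The divisor $R$ supports the big divisor $\mu^*\mu_*C$. So in the second case one of the two curves has weight two. Contract $C$, and in the second case also this curve. Then $R$ becomes a cuspidal anticanonical curve of positive square. Contracting the remaining $(-2)$-curves of $E$ gives a cuspidal pair, from which $X$ arises as a surface of type $\mathrm C_1$ or $\mathrm C_2$.

\medskip
From now on $|K_Y+C+E|=\emptyset$ for every minimal curve $C$. Then $H^1(\MO_{C+E})=0$, so $C+E$ is a forest and $C$ is a $(-1)$-curve. By $(\star)$ it meets at least three components of $E$, and they lie in different connected components. Let $E_1,E_2,E_3$ be three of least weight, in increasing order.

Since $B\cdot C<1$, their weights are $(2,2,n)$, or $(2,3,m)$ with $3\leq m\leq5$. In the latter case $C\cdot E=3$. Lemma \ref{l-adj} applies to
\[R=2C+E_1+E_2+E_3.\]

\noindent\textbf{Step 2.} \emph{If $K_Y+R\sim0$, then $X$ is of type $\mathrm C_3$ or $\mathrm{KM}$.}

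The other components of $E$ are $(-2)$-curves disjoint from $R$. For weights $(2,3,m)$, contracting $C,E_1,E_2$ turns $E_3$ into a cuspidal anticanonical curve of square $6-m$. So $X$ is of type $\mathrm C_3$.

For weights $(2,2,n)$, consider the fibration with fibre $E_1+2C+E_2$. The only horizontal component of $E$ is the $2$-section $E_3$. It is inseparable, since otherwise a general fibre would violate $(\star)$. So $p=2$. By \eqref{e-count}, every reducible fibre has a single $(-1)$-curve. It has multiplicity two and meets $E_3$ once. By $(\star)$ it meets two vertical $(-2)$-curves, so the fibre is $[2,1,2]$.

\medskip
We may now assume that $K_Y+R\sim C'$ for a $(-1)$-curve $C'$ disjoint from $R$. As $\deg C'=2c-\kappa\geq c$, we have
\begin{equation}\label{e-kc}
0<\kappa\leq c.
\end{equation}
For a component $V$ of $E$ other than the $E_i$,
\begin{equation}\label{e-C'}
C'\cdot V=K_Y\cdot V+R\cdot V.
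\end{equation}
Since $B\cdot C'<1$, every such $V$ has weight two or three.

\medskip
\noindent\textbf{Step 3.} \emph{The weights are not $(2,2,n)$.}

Suppose they are. The fibre $E_1+2C+E_2$ has degree $2c$. By \eqref{e-fibre}, the vertical components of $E$ are $(-2)$-curves and the vertical $(-1)$-curves are minimal. In particular $C'$ is minimal, so $\kappa=c$ and $C'+E$ is a forest.

By \eqref{e-C'}, the curve $C$ meets no fourth component of $E$, all components other than $E_3$ are $(-2)$-curves, and $C'$ meets exactly the neighbours of the $E_i$. Each $E_i$ has at most one neighbour because $C'+E$ is a forest, and then exactly one by $(\star)$.

Put $\lambda_i=\lambda(E_i)$. Then $c=1-(n-2)\lambda_3$, and $(\mu_*C)^2=\lambda_1+\lambda_2+\lambda_3-1$ equals $c^2/\kappa=c$. Therefore
\[2=\lambda_1+\lambda_2+(n-1)\lambda_3\geq\frac43+\frac{2n-2}{2n-1}.\]
So $n=2$ and $X$ is Du Val, contrary to our assumption.

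\medskip
Thus the weights are $(2,3,m)$. Contracting $C',C,E_1,E_2$ gives a weak del Pezzo surface of degree $6-m$, on which $E_3$ becomes a cuspidal anticanonical curve. In particular $K_Y^2=2-m$, and $E$ has $7+m$ components.

\medskip
\noindent\textbf{Step 4.} \emph{If the connected component of some $E_i$ contains another curve of weight three, then $X$ is of type $\mathrm H_r$.}

Take such a curve nearest to $E_i$. Let $\Gamma$ be the chain joining it to $E_i$, with $E_i$ removed. By \eqref{e-C'}, Lemma \ref{l-adj} applies to $C'+\Gamma$. Since $(K_Y+C'+\Gamma)\cdot C=-1$, we get $K_Y+C'+\Gamma\sim C$. Hence
\[-2K_Y\sim C+E_1+E_2+E_3+\Gamma.\]
Intersecting with $E_j$ gives $-E_j^2+\Gamma\cdot E_j=3$, so $i=1$ and $m=3$. Intersecting with the remaining components of $E$ shows that they are $(-2)$-curves disjoint from this divisor. The six components of $E$ disjoint from $R$ become $(-2)$-curves on the weak del Pezzo surface of degree three, so its anticanonical model has rank one. Thus $X$ is of type $\mathrm H_r$.

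\medskip
We may now assume that no minimal curve falls under Steps 1--4. So every minimal curve meets exactly three components of $E$, of weights $2,3,m$, and the other curves in their connected components are $(-2)$-curves. The integer $m=2-K_Y^2$ does not depend on the minimal curve.

Fix $C$ and put $\lambda_i=\lambda(E_i)$. Let $Q_1,\dots,Q_s$ be the $(-3)$-curves of $E$ other than $E_2,E_3$, and put $q=\sum b(Q_j)$. Let $\nu$ be the total number of neighbours of $E_1,E_2,E_3$.

By \eqref{e-C'}, $C'$ meets each $Q_j$ and each of these neighbours once, and it meets nothing else in $E$. So $s/3\leq q\leq B\cdot C'<1$. Two adjacent $(-3)$-curves both have $b\geq\frac12$, so the $Q_j$ are disjoint. Hence $C'+E$ is snc, and by $(\star)$
\begin{equation}\label{e-nu}
s\leq2,\qquad\nu+s\geq3.
\end{equation}
Computing $\deg C$, $K_X^2$ and $(\mu_*C)^2$ gives
\begin{gather*}
c=1-\lambda_2-(m-2)\lambda_3,\qquad\kappa=2-m+\lambda_2+(m-2)^2\lambda_3+q,\\
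c^2/\kappa=\lambda_1+\lambda_2+\lambda_3-1.
\end{gather*}
We will use these in the following form, where the last line uses $c>0$ and \eqref{e-lambda}.
\begin{equation}\label{e-m}
\begin{aligned}
m=3:&\quad\kappa=q-c,\quad 1/c=1/q+1/\lambda_1;\\
m=4:&\quad\kappa=q-\lambda_2-2c;\\
m=5:&\quad\lambda_2=\tfrac13,\quad\lambda_3=\tfrac15,\quad\kappa=q-\tfrac{13}{15}.
\end{aligned}
\end{equation}
In all cases $\kappa>0$ gives $s\geq1$.

\medskip
\noindent\textbf{Step 5.} \emph{If $E_1$ has a neighbour $V$, then $X$ is of type $\mathrm T$.}

The fibre $E_2+3C+2E_1+V$ has degree $3c$, and $E_3$ is the only horizontal component of $E$ of weight at least three. By \eqref{e-fibre}, $Q_j$ has multiplicity one in its fibre and is the only curve of weight at least three there. Moreover the $(-1)$-curves of that fibre are minimal. Each of them must therefore meet $Q_j$ and $E_3$, and $c=1-b(Q_j)-b(E_3)$. So $b(Q_j)=\lambda_2$ and $q=s\lambda_2$.

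If $m=5$, this gives $\kappa<0$. If $m=4$, then \eqref{e-kc} and \eqref{e-m} give $s=2$ and $2c<\lambda_2\leq3c$. But by \eqref{e-lambda}, either $(\lambda_2,\lambda_3)=(\frac13,\frac14)$ and $2c=\lambda_2$, or $c\leq\frac1{10}$ and $3c<\lambda_2$. Hence $m=3$.

Exchanging $E_2$ and $E_3$ shows that $\lambda_2=\lambda_3=:\lambda$, so $c=1-2\lambda$. If $s=1$, then $1/(1-2\lambda)=1/\lambda+1/\lambda_1$ with $0<1/\lambda_1\leq\frac32$. This is impossible both for $\lambda=\frac13$ and for $\lambda\geq\frac25$. So $s=2$, and $\kappa\leq c$ gives $\lambda=\frac13$ and then $\lambda_1=\frac23$.

Now the $3$-section $E_3$ is the only horizontal component of $E$. By \eqref{e-count}, the fibre of $Q_j$ has a single $(-1)$-curve, of multiplicity three, so this fibre is $[3,1,2,2]$. As $\rho(Y)=11$, there are exactly three reducible fibres. In each of them contract all components except the $(-3)$-curve.

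We obtain a Hirzebruch surface with a smooth rational $3$-section of square six. This forces the surface to be $\PP^1\times\PP^1$ and the curve to be the graph of a map of degree three. The map is totally ramified at three points, so it is inseparable by the Hurwitz formula. Thus $p=3$ and $X$ is of type $\mathrm T$.

\medskip
\noindent\textbf{Step 6.} \emph{If $E_1$ has no neighbour, then $X$ is of type $\mathrm N$.}

Here $\lambda_1=\frac12$. If $m=5$, then $\nu=0$, which contradicts \eqref{e-nu}.

If $m=3$, then $1/c=1/q+2\leq5$. Together with $q\leq2c$ this gives $q\leq\frac12$. So $s=1$, $\nu\geq2$ and $\lambda_2+\lambda_3\leq\frac45$, which forces $\lambda_2=\lambda_3=\frac25$.

If $m=4$, then $c>0$ shows that $E_2$ and $E_3$ have at most one neighbour each. The inequality $\kappa\leq c$ reads $q\leq3-2\lambda_2-6\lambda_3$. If $\nu=2$, then $c>0$ forces $(\lambda_2,\lambda_3)=(\frac25,\frac27)$, and so $s=1$. If $\nu=1$, then $s=2$ and $q\geq\frac23$, which forces $(\lambda_2,\lambda_3)=(\frac25,\frac14)$ and $q\leq\frac7{10}$.

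Two cases remain.
\begin{enumerate}
\item[(a)] $m=4$, $s=2$, the connected component of $E_2$ is $E_2+V_2$, and $E_3,Q_1,Q_2$ have no neighbours.
\item[(b)] $m\in\{3,4\}$, $s=1$, and the connected components of $E_2$ and $E_3$ are $E_2+V_2$ and $E_3+V_3$.
\end{enumerate}

In case (a), $E$ has five more $(-2)$-curves, disjoint from all the curves named. Contracting $C',C,E_1,E_2$ leads to a cuspidal pair of degree two on which $Q_1+Q_2$ gives an $A_2$ point. By \eqref{e-det} and Lemma \ref{l-tors}, $p=3$.

Contract $C,E_1,C',V_2,Q_1$ instead. The resulting surface has $K^2=3$, and $Q_2$ becomes a cuspidal curve of arithmetic genus one and square three. It is anticanonical by the Hodge index theorem. The curve $E_3$ becomes a $(-2)$-curve disjoint from the other five. This leads to a cuspidal pair of degree three with an $A_1$ point, so $p=2$. Thus (a) does not occur.

In case (b) put $Q=Q_1$ and consider the fibration with fibre $V_2+2C'+V_3$. The horizontal components of $E$ are the sections $E_2,E_3$ and the $2$-section $Q$. In any other reducible fibre, $E_2$ meets a $(-1)$-curve of multiplicity one, so that fibre is a chain $[1,2^r,1]$. By \eqref{e-count} there are two such fibres. One is a chain $[1,2,1]$ beginning with $C,E_1$. The other contains the remaining $m+1$ components of $E$.

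The sections $E_2,E_3$ meet opposite ends $G_2,G_3$ of this last fibre, since otherwise $(E_2-E_3)^2$ would be $-1$. By $(\star)$ both $G_2$ and $G_3$ meet $Q$. So $Q$ has no neighbour and $q=\frac13$. For $m=4$ this gives $\kappa<0$, so $m=3$.

Contract the two components other than $C$ in the fibre of $C$. We get a ruled surface with two disjoint sections and two reducible fibres, each a chain joining the sections. It is toric, and its boundary weights show that it is the surface $\Sigma$ of Section \ref{s-basic}. The image of $Q$ is rational and meets the boundary transversally, once on each of $C',G_2,G_3$. This determines the divisors of the torus coordinates on $Q$. So the image is a torus translate of the curve \eqref{e-Q}. It has only one singular point. Hence $p=5$ and $X$ is of type $\mathrm N$. \qed

\subsection{Proof of Theorem \ref{main}}\label{ss-proof}
Put $M=\lceil\mu^*A\rceil$. By Lemma \ref{l-bir}, $h^1(X,D)=h^1(Y,-M)$.

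Let $g\colon Y\to X_0$ be any birational morphism onto a surface of rank one, and put $L_0=g_*M=\lceil g_*\mu^*A\rceil$. Since $\mu^*A$ is nef, the negativity lemma gives $\mu^*A\leq g^*g_*\mu^*A\leq g^*L_0$. So $M\leq\lceil g^*L_0\rceil$. Lemmas \ref{l-bir} and \ref{l-inj} then give
\begin{equation}\label{e-last}
h^1(X_0,-L_0)\leq h^1(Y,-M).
\end{equation}
This shows that (2) implies (1).

Assume (1) and take $g$ as in Theorem \ref{t-reduction}. Then \eqref{e-last} is an equality, and both sides equal $-\chi(X_0,-L_0)$ by Proposition \ref{p-num}. The surface $X_0$ is basic by Theorem \ref{t-class}. The assertions for odd $p$ are Proposition \ref{p-table}. \qed

\medskip
Corollary \ref{cor} follows from Table \ref{table}, because $Y$ dominates the minimal resolution of $X_0$.

\section{Klt threefold singularities with large local cohomology}\label{s-threefold}

\begin{proof}[Proof of Theorem \ref{multiples}]
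(1) Let $X_0$ be a surface of type $\mathrm C_3$ with $\Lambda=A_8$ if $p=3$, and with $\Lambda=2A_4$ if $p=5$. Let $\tau$ be a divisor representing a class of order $p$ in $\Cl(W)$.

On the minimal resolution of $X_0$, blow up $C\cap E_3$. Then blow up, $n-1$ more times, the point where $C$ meets the latest exceptional curve. Call the result $Y$ and the last exceptional curve $G$. Let $\mu\colon Y\to X$ contract $C$ and all curves other than $G$ that are exceptional for $g\colon Y\to X_0$. Then $\rho(X)=1$ and the singularities of $X$ are
\[\Lambda+[2,n+1,3]+[2^{n-1},6].\]
Transforming the anticanonical divisor $2C+E_1+E_2+E_3$ gives $-K_X\sim(n+1)G$. So $X$ is a klt del Pezzo surface and $A=G+\tau$ is ample.

The coefficient of $C$ in $\mu^*G$ is $(n+1-\frac12-\frac13)^{-1}=6/(6n+1)$. The divisor $\tau$ is Cartier at $\mu(C)$. Hence
\[\lceil g_*\mu^*(jA)\rceil\sim C+j\tau\qquad\text{for }1\leq j\leq n.\]
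If $p\nmid j$, this divisor forms a basic pair with $X_0$. Theorem \ref{main} for $D=K_X+jA$ and Serre duality give $H^1(X,-jA)\neq0$.

(2) We follow \cite[Sections 2.3 and 4]{Ber}. Take $(X,A)$ from (1) with $n$ replaced by $2n$. Let $Z=\Spec\bigoplus_{j\geq0}H^0(X,jA)$, with vertex $v$. Then $\Cl(Z)=\Cl(X)/\langle A\rangle$ is finite, and
\[H^2_v(Z,\MO_Z)\simeq\bigoplus_{j\in\Z}H^1(X,jA)\]
has length at least $n$.

Let $f\colon Z'=\Spec_X\bigoplus_{j\geq0}\MO_X(jA)\to Z$ be the contraction of the zero section $S$. Since $-K_X\sim_\Q(2n+1)A$, we have $K_{Z'}=f^*K_Z+2nS$. The singularities of $X$ are resolved by chains, so they are formally toric \cite[Section 2]{LN}, and $A$ is formally locally equivalent to a toric divisor. Thus $Z'$ has simplicial toric singularities, and it is klt. It follows that $Z$ is klt.
\end{proof}

\end{document}
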